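\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,amssymb,enumitem,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\surf}{\mathbb{S}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}

\title[A layer-by-layer bijection]{A layer-by-layer bijection for rooted maps on general surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chapuy and Dołęga that, on every surface, orientable or not, rooted bipartite quadrangulations are in bijection with well-labeled one-face maps, distances becoming labels. We connect the two families by a chain of intermediate families, one for each radius, and pass from each to the next by drawing diagonals in faces. The orientations needed at radius $i$ are read from the ball of radius $i$, which that step leaves unchanged. Each step is therefore undone by erasing the diagonals, and no exploration of the map is required.
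\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maps}
A \emph{map} is a graph drawn on a surface so as to cut it into discs. By a classical construction of Tutte, maps with $n$ edges correspond to bipartite quadrangulations with $n$ faces on the same surface. Much of what is known about their number and their geometry comes from encoding these quadrangulations by labeled maps with a single face. This paper gives a new proof that such an encoding exists on every surface.

\subsection{Orientable surfaces}
On the sphere the encoding is due to Cori and Vauquelin~\cite{CV} and to Schaeffer~\cite{Sch}. Marcus and Schaeffer extended it to all orientable surfaces, see~\cite{CMS}. One labels the vertices by their distance to the root vertex and selects one edge in each face, by a rule that distinguishes left from right. A dual graph is then used to show that the selected edges form a one-face map.

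\subsection{Non-orientable surfaces and main result}
Chapuy and Dołęga~\cite{CD} removed the assumption of orientability. They grow a \emph{dual exploration graph} branch by branch, and it supplies the missing local orientations. A second algorithm rebuilds this graph from the one-face map. The proof shows that neither algorithm gets stuck and that the two make the same choices at every step.

Bettinelli~\cite{Bet} recast the construction and extended it to arbitrary face degrees. He replaced the exploration graph by closed curves, the \emph{level loops}, and showed that what one needs is an orientation of each of them. His loops are oriented by a process that uses the whole map. A matching process is defined on the one-face side, and the two constructions are then proved to be inverse to each other.

We prove the main theorem of~\cite{CD} (Theorem~\ref{thm:main} below) without having to reconcile two processes. We convert the one-face map into the quadrangulation one layer at a time, and make two observations.
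\begin{itemize}
\item The half-converted maps can be described directly, by the labels around their faces. Passing to the next layer only cuts polygons along diagonals, so every intermediate object is a map on the same surface, and no dual graph is needed.
\item The curves to be oriented at step $i$ are boundary circles of the ball of radius $i$, and step $i$ does not change this ball. So \emph{any} rule that orients them by looking only at the ball gives the same answer before and after the step.
\end{itemize}
The resulting bijection is explicit. We do not claim that it coincides with those of~\cite{CD,Bet}.

\subsection{Related work}
Several ingredients come from earlier papers. The circles that we orient play the role of the level loops of~\cite{Bet}. The reverse algorithm of~\cite{CD} already works by increasing label and draws edges from one corner of a region to all its corners of the next label; our active faces are modeled on its areas of type (T2). Singling out an extreme upward edge at each vertex, layer by layer, is familiar from the encoding of causal triangulations by trees~\cite{DJW}. Our contribution is the pair of observations above and the proof they give. A different encoding on general surfaces, by blossoming maps, is due to Dołęga and Lepoutre~\cite{DL}.

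\subsection{Structure of the paper}
Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:bij} states and proves the main theorem, using only Euler's formula and the cutting and gluing of polygons. Section~\ref{sec:cons} derives the pointed version and a bound on distances. We do not revisit the enumerative and probabilistic applications of~\cite{CD}, nor its extension to several sources.

\section{Surfaces, maps, and quadrangulations}\label{sec:def}

\subsection{Surfaces and maps}
A \emph{surface} is a compact connected $2$-manifold without boundary. We fix a surface $\surf$, of Euler characteristic $\chi\le 2$, and an integer $n\geq1$.

A \emph{map} is a finite graph, with loops and multiple edges permitted, embedded in a surface so that each face is an open disc. We view a face as the interior of a polygon whose vertices are the \emph{corners} of the face. A vertex or an edge of the map may occur several times on this polygon. Drawing a diagonal cuts a face into two faces. Conversely, erasing an edge whose sides lie in two \emph{different} faces merges them into one face.

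A \emph{flag} is a half-edge together with one of its two sides. Each edge carries four flags and each corner contains two. All maps are \emph{rooted} at a flag, whose vertex is the \emph{root vertex}, and are considered up to homeomorphisms preserving the root. An automorphism that fixes the root fixes every flag.

A map is \emph{unicellular} if it has one face, and is a \emph{quadrangulation} if each face has four corners. By Euler's formula, a unicellular map on $\surf$ has $n$ edges if and only if it has $n+\chi-1$ vertices. Likewise, a quadrangulation of $\surf$ has $n$ faces if and only if it has $n+\chi$ vertices.

\subsection{Orienting the boundary of a submap}\label{sec:rule}
Fix once and for all an orientation of each face of each rooted map, on every surface. No compatibility between these choices is required.

Here is one explicit choice. From a flag one can move to the other side of its half-edge, to the other flag of its corner, or along its side to the other end of its edge. Order the words in these three moves by length and then lexicographically. In each face, take the flag reached from the root by the earliest word, and go around the face by leaving the vertex along that flag.

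Now let $\bb$ be a connected subgraph of a map $\mm$, containing the root edge. A thin neighborhood of $\bb$ is bounded by circles. Together they run once along each side of each edge of $\bb$ and pass once through each corner of $\bb$. Capping the circles with discs makes $\bb$ a rooted map, usually on another surface, with one face for each circle. Our fixed choice thus orients all these circles. \emph{The orientations depend only on $\bb$, its thin neighborhood and the root, and not on the other edges of $\mm$.}

\section{The bijection}\label{sec:bij}

\subsection{Statement of the main result}
A unicellular map is \emph{labeled} if its vertices carry integers, equal to $1$ at the root vertex and differing by at most $1$ along each edge. It is \emph{well-labeled} if these integers are all positive. A corner has the label of its vertex.

Let $\QQ$ be the set of rooted bipartite quadrangulations of $\surf$ with $n$ faces, and $\UU$ the set of well-labeled unicellular maps on $\surf$ with $n$ edges.

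\begin{theorem}[{\cite[Theorem 3.1]{CD}}]\label{thm:main}
There is a bijection between $\QQ$ and $\UU$ with the following properties. Let $\qq\in\QQ$, with root vertex $v_0$, correspond to $\uu\in\UU$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The vertices of $\uu$ are the vertices of $\qq$ other than $v_0$, and each is labeled by its distance to $v_0$ in $\qq$.
\item For each $i\geq1$, the number of corners of $\uu$ labeled $i$ equals the number of edges of $\qq$ whose ends are at distances $i-1$ and $i$ from $v_0$.
\end{enumerate}
\end{theorem}

We obtain it as a chain of bijections
\begin{equation}\label{eq:chain}
\UU\longleftrightarrow\HH_1\longleftrightarrow\HH_2\longleftrightarrow\cdots\longleftrightarrow\HH_{n+1}\longleftrightarrow\QQ .
\end{equation}

\subsection{The intermediate maps}

\begin{definition}
For $i\geq1$, let $\HH_i$ be the set of rooted maps on $\surf$ with $n+\chi$ vertices, labeled by nonnegative integers so that:
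\begin{enumerate}[label=(H\arabic*)]
\item the root vertex $v_0$ is the only vertex labeled $0$, and labels differ by at most $1$ along each edge;
\item for $1\le j\le i$, each vertex labeled $j$ has a neighbor labeled $j-1$;
\item the labels around each face read $(j-1,\,j,\,W,\,j)$, where $1\le j\le i$ and $W$ is a possibly empty word whose letters exceed $j$. If $j<i$, then $W$ has at most one letter.
\end{enumerate}
In (H3) we call $j$ the \emph{level} of the face. Its corner labeled $j-1$ is its \emph{bottom}, and its two corners labeled $j$ are its \emph{shoulders}.
\end{definition}

By (H1), a nonempty $W$ begins and ends with $j+1$. By (H3) there is no loop at $v_0$, so the root edge has labels $(0,1)$. We first treat the two ends of the chain.

\begin{lemma}\label{lem:start}
Adding a vertex labeled $0$ inside the face and joining it to every corner labeled $1$ gives a bijection from $\UU$ to $\HH_1$.
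\end{lemma}

\begin{proof}
The new edges cut the face into faces $(0,1,W,1)$ in which the letters of $W$ exceed $1$. A flag in a corner labeled $1$ lies on one side of the edge drawn to that corner. This matches such flags with the flags at the new vertex, and we use it to transfer the root. The result is in $\HH_1$.

Conversely, each face of a map in $\HH_1$ has exactly one corner at $v_0$. The faces are therefore distinct polygons arranged cyclically around $v_0$, and erasing $v_0$ with its edges merges them into one disc. The boundary of this disc reads $(1,W_1,1,W_2,\dots,1,W_d)$, with exactly one erased edge at each corner labeled $1$. We get an element of $\UU$, and the two operations undo each other.
\end{proof}

\begin{lemma}\label{lem:end}
Erasing the edges whose ends have equal labels gives a bijection from $\HH_{n+1}$ to $\QQ$, and the labels are the distances to $v_0$ in the quadrangulation.
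\end{lemma}

\begin{proof}
A map in $\HH_{n+1}$ has at most $n+2$ vertices, so no label exceeds $n+1$. By (H3), its faces are triangles $(j-1,j,j)$ and quadrangles $(j-1,j,j+1,j)$. A side with equal labels occurs only in a triangle, and once in each. So the erased edges pair up the triangles into quadrangles $(j-1,j,j-1,j)$. The remaining edges join labels of opposite parity, and we get an element of $\QQ$. By (H1) and (H2), its labels are the distances to $v_0$.

Conversely, label the vertices of $\qq\in\QQ$ by their distance to $v_0$. Since $\qq$ is bipartite, labels differ by exactly $1$ along each edge, so each face reads $(j-1,j,j+1,j)$ or $(j-1,j,j-1,j)$. In each face of the second kind, draw the diagonal between the corners labeled $j$. This gives an element of $\HH_{n+1}$, and the two operations undo each other.
\end{proof}

\subsection{From one layer to the next}\label{sec:step}
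Fix $i\geq1$ and let $\mm$ belong to $\HH_i$ or to $\HH_{i+1}$. The \emph{ball} $\bb$ consists of the vertices with label at most $i$ and the edges between them. It contains the root edge and is connected by (H2). We orient its boundary circles as in Section~\ref{sec:rule}.

Call an edge \emph{rising} if its labels are $(i,i+1)$. These are the only edges leaving $\bb$. The rising edges in a given corner of $\bb$, if there are any, form a \emph{fan}. We list the edges $e_1,\dots,e_k$ of a fan in the order in which the boundary circle crosses them. Call a face of $\mm$ \emph{active} if it has level $i$ and its word $W$ is nonempty.

\begin{lemma}\label{lem:fan}
Let $e_1,\dots,e_k$ be a fan, and let $F_r$ be the face of $\mm$ that the boundary circle enters when it crosses $e_r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $r<k$, the face $F_r$ has level $i+1$ and is entered at its bottom.
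\item The face $F_k$ is active and is entered at a shoulder.
\item As the fan and $r$ vary, every face of level $i+1$ and every active face occurs exactly once.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H3), a face with a rising side either has level $i+1$ or is active. In a face of level $i+1$, the only corner labeled $i$ is the bottom, and it lies between two rising edges. In an active face, the corners labeled $i$ are the two shoulders, and each lies between a rising edge and an edge of $\bb$. This proves (a) and (b).

The boundary of $\bb$ meets a face of level $i+1$ in a single arc, which cuts off the bottom. It also meets an active face in a single arc, which runs from one shoulder past the bottom to the other shoulder. An oriented arc has one starting point, so each of these faces is entered exactly once.
\end{proof}

The shoulder at which an active face is entered is its \emph{entry}. We now define two operations, illustrated in Figure~\ref{fig:step}.

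\medskip
\noindent$\bullet$ \textbf{Unfolding.} Let $\mm\in\HH_i$. It has no face of level $i+1$, so by Lemma~\ref{lem:fan} each fan is a single edge $e_1$, followed by an active face. Starting at the bottom and going through the entry and along $e_1$, this face reads
\begin{equation}\label{eq:face}
(i-1,\ i,\ \underline{i+1},\ W_1,\ \underline{i+1},\ W_2,\ \dots,\ W_{k-1},\ \underline{i+1},\ i).
\end{equation}
Here $k\geq1$ letters are underlined, and the $W_r$ are possibly empty words whose letters exceed $i+1$. The edge $e_1$ joins the entry to the first underlined corner. In each active face, draw diagonals $e_2,\dots,e_k$ from the entry to the other underlined corners, in order.

\medskip
\noindent$\bullet$ \textbf{Folding.} Let $\mm\in\HH_{i+1}$. In each fan, erase all the edges except the first.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth,every node/.style={font=\small}]
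\foreach \s in {0,7.6}{
\begin{scope}[shift={(\s,0)}]
\draw[line width=1.8pt] (-1.6,1.1)--(0,0)--(1.6,1.1);
\draw (-1.6,1.1)--(-2.4,2.6)--(-1.4,3.6)--(-0.4,2.6)--(1.6,2.6)--(1.6,1.1);
\foreach \x/\y in {0/0,-1.6/1.1,1.6/1.1,-2.4/2.6,-1.4/3.6,-0.4/2.6,1.6/2.6}
  {\fill (\x,\y) circle (2.2pt);}
\draw[dashed,->] plot[smooth] coordinates
  {(-2.5,1.3) (-1.9,1.65) (-1.3,1.65) (-0.85,1.1) (0,0.5) (0.9,1.1) (1.5,1.65) (2.4,1.4)};
\node[below] at (0,-0.05) {$i-1$};
\node[below left] at (-1.6,1.1) {$i$};
\node[below right] at (1.6,1.1) {$i$};
\node[left] at (-2.4,2.6) {$i+1$};
\node[above] at (-1.4,3.6) {$i+2$};
\node[above right] at (-0.5,2.6) {$i+1$};
\node[above] at (1.7,2.6) {$i+1$};
\node at (-2.42,2.02) {$e_1$};
\end{scope}}
\draw[<->] (3.0,1.9)--(4.2,1.9);
\begin{scope}[shift={(7.6,0)}]
\draw (-0.4,2.6)--(-1.6,1.1)--(1.6,2.6);
\node at (-1.02,2.2) {$e_2$};
\node at (1.0,2.03) {$e_3$};
\node at (-1.45,2.8) {$F_1$};
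\node at (0,2.25) {$F_2$};
\node at (0.1,1.3) {$F_3$};
\end{scope}
\end{tikzpicture}
\caption{An active face with $k=3$ (left) and its unfolding (right). The thick edges belong to the ball $\bb$, and the dashed arrow is an arc of its oriented boundary.}
\label{fig:step}
\end{figure}

\begin{proposition}\label{prop:step}
Unfolding is a bijection from $\HH_i$ to $\HH_{i+1}$, with inverse given by folding. The number of rising edges after unfolding equals the number of corners labeled $i+1$ before it.
\end{proposition}

\begin{proof}
\emph{Unfolding maps $\HH_i$ to $\HH_{i+1}$.} The diagonals cut the face~\eqref{eq:face} into the faces $(i,i+1,W_r,i+1)$ for $1\le r<k$ and a quadrangle $(i-1,i,i+1,i)$. The other faces are unchanged, and their words $W$ have at most one letter. This gives (H3), and (H1) is clear.

Every corner of $\mm$ labeled $i+1$ lies in an active face, so it is an underlined corner of~\eqref{eq:face}, say the $r$-th. Matching it with $e_r$ is a bijection from these corners to the rising edges of the new map. This proves the last assertion. It also shows that each vertex labeled $i+1$ now has a neighbor labeled $i$, which gives (H2).

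\smallskip
\emph{Folding maps $\HH_{i+1}$ to $\HH_i$.} Consider a fan $e_1,\dots,e_k$ and the faces $F_1,\dots,F_k$ of Lemma~\ref{lem:fan}. These faces are distinct, and different fans have none of them in common. For $r<k$, the face $F_r$ reads $(i,i+1,W_r,i+1)$, and $e_{r+1}$ separates it from $F_{r+1}$. The face $F_k$ reads $(i-1,i,i+1,i)$ by (H3). Erasing $e_2,\dots,e_k$ therefore merges this chain of distinct polygons into one face, which reads~\eqref{eq:face}. By Lemma~\ref{lem:fan}(c), no face of level $i+1$ survives, so (H3) holds for $\HH_i$. Conditions (H1) and (H2) hold because only rising edges were erased.

\smallskip
\emph{The two operations are inverse to each other.} Neither changes the ball or the root, so the boundary circles keep their orientations. After unfolding, the fans are the sequences $e_1,\dots,e_k$ of the construction, in that order. Folding thus erases exactly the diagonals just drawn. After folding, each merged face is entered through the surviving edge $e_1$, and the erased edges are its diagonals from the entry to the second, \dots, $k$-th corners labeled $i+1$. Unfolding thus redraws them.
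\end{proof}

\subsection{Bijection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:start}, Proposition~\ref{prop:step} and Lemma~\ref{lem:end} provide the bijections in~\eqref{eq:chain}. Write $\uu=\mm_0,\mm_1,\dots,\mm_{n+1},\qq$ for a sequence of corresponding maps. Apart from the addition of $v_0$, the vertices and their labels never change, so (i) follows from Lemma~\ref{lem:end}.

The passage from $\mm_{i-1}$ to $\mm_i$ only adds edges with labels $(i-1,i)$. Hence $\uu$ and $\mm_{i-1}$ have the same number of corners labeled $i$. By Lemma~\ref{lem:start} for $i=1$, and by Proposition~\ref{prop:step} for $i>1$, this is the number of edges of $\mm_i$ with labels $(i-1,i)$. No such edge is added or erased later, which proves (ii).
\end{proof}

\begin{remark}
The ball of radius $i$ is the same in $\mm_i,\dots,\mm_{n+1}$, so all the foldings can be done at once. To get $\uu$ from $\qq$, draw the diagonals of Lemma~\ref{lem:end}, keep only the first edge of every fan at every radius $i\ge1$, and erase $v_0$.
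\end{remark}

\begin{remark}
As an example, let $\uu$ be a one-sided cycle $xyz$ in the projective plane, with labels $1,2,2$. Then $\mm_1$ has two faces $(v_0,x,y,z,x)$ and two fans, $\{xy\}$ and $\{xz\}$. The face entered through $xy$ receives a diagonal $xz$, and the face entered through $xz$ receives a diagonal $xy$. One of them is thus read along the contour of $\uu$ and the other against it. Erasing $yz$ leaves the three quadrangles $(v_0,x,y,x)$, $(v_0,x,z,x)$ and $(x,y,x,z)$.
\end{remark}

\section{Two consequences}\label{sec:cons}

\subsection{Pointed quadrangulations}
For enumeration one wants to drop the positivity of the labels. The deduction below is the rerooting argument of~\cite{CD}, which we include for completeness. It uses the standard consequence of Hall's theorem that a finite regular bipartite multigraph of positive degree has a perfect matching.

\begin{theorem}[{\cite[Theorem 3.2]{CD}}]\label{thm:pointed}
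There is a two-to-one map from the set of pairs $(\qq,v_0)$, where $\qq\in\QQ$ and $v_0$ is any vertex of $\qq$, onto the set of labeled unicellular maps on $\surf$ with $n$ edges. After the labels of the image are translated to have minimum $1$, properties \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} hold with respect to $v_0$.
\end{theorem}

\begin{proof}
Let $\qq\in\QQ$ have root vertex $v_0$ and correspond to $\uu\in\UU$. Then $\qq$ has $8n$ flags and $\uu$ has $4n$. For each $\qq$, fix a bijection $\rho\mapsto(\tau,\epsilon)$ from the flags of $\qq$ to the pairs formed by a flag of $\uu$ and a sign.

We build a bipartite multigraph between the pointed rooted quadrangulations and the signed labeled unicellular maps, with one edge for each pair $(\qq,\rho)$. One end of this edge is $\qq$, pointed at $v_0$ and rerooted at $\rho$. The other is $\uu$, rerooted at $\tau$, with sign $\epsilon$ and with labels translated so that the new root vertex has label $1$.

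The edges at a pointed quadrangulation correspond to the choices of the old root, that is, to the flags at the pointed vertex. By Theorem~\ref{thm:main}, the edges at a signed unicellular map correspond in the same way to its flags of minimal label. By (ii) with $i=1$, the two ends of any edge have the same degree. Each connected component is thus regular, and there is a perfect matching. Forgetting the sign gives the required map.
\end{proof}

\subsection{Distances in the quadrangulation}
Our bijection also satisfies the distance bound needed for scaling limits, which is proved in~\cite[Section 3.4]{CD} for the original construction and credited there to Bettinelli.

\begin{proposition}
Let $\uu\in\UU$, with labeling $\ell$, correspond to $\qq\in\QQ$. Consider an interval of the contour of $\uu$ from a corner at $v$ to a corner at $v'$, and let $p$ be its smallest label, ends included. Then
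\[
d_\qq(v,v')\le \ell(v)+\ell(v')-2p+2 .
\]
\end{proposition}

\begin{proof}
If $p=1$, go through $v_0$. For $p\geq2$ we use the following claim. If a face of $\mm_i$ is active at radius $i$ and has its entry at the vertex $s$, then each of its corners with label $l>i$ is within distance $l-i$ of $s$ in $\qq$. We argue by induction on $l-i$. If $l=i+1$, the corner is joined to $s$ by an edge $e_r$, which survives in $\qq$. Otherwise it lies in a face $F_r$ of $\mm_{i+1}$ that is active at radius $i+1$. Both shoulders of $F_r$ are adjacent to $s$, and the induction hypothesis gives the claim.

Now take $i=p-1$. The edges added between $\uu$ and $\mm_i$ have labels at most $i$, so none of them ends in the interval. The interval therefore lies in a single active face of $\mm_i$. Applying the claim to its two ends gives $d_\qq(v,v')\le(\ell(v)-i)+(\ell(v')-i)$.
\end{proof}

\end{document}
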